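# The Busemann–Petty problem in complex hyperbolic space: complete failure and the sharp isomorphic constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dann proved that the Busemann–Petty problem in complex hyperbolic $n$-space has a negative answer exactly when $n\ge3$. We show that in these dimensions the section inequalities impose no relation at all on the two volumes: every pair of positive numbers occurs. If the body with the smaller hyperplane sections lies in a ball of radius $R$, we show that the largest possible volume ratio is $n\cosh^2R$ up to an absolute factor, once $n$ and $R$ exceed absolute constants. All our examples are geodesically convex.

## 1. Introduction

We use the ball model $\mathbb B=\{z\in\mathbb C^n:|z|<1\}$ of complex hyperbolic space, with holomorphic sectional curvature $-4$. Subspaces are complex linear subspaces, and dimensions are complex. We have $\operatorname{dist}(0,z)=\operatorname{artanh}|z|$, and the volume element on a $k$-dimensional subspace is
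$$dV_k=(1-|z|^2)^{-k-1}dz .$$
Other normalizations only multiply distances and volumes by constants.

A *body* is a compact set $K\subset\mathbb B$ that has $0$ as an interior point and is circular, meaning $e^{i\theta}K=K$. It is *convex* if it is convex in $\mathbb C^n$. Geodesically convex bodies are convex (Lemma 1). Our upper bound holds for all convex bodies and our examples are geodesically convex, so the results apply to either notion.

For $1\le k\le n-1$, the Busemann–Petty problem asks whether, for convex bodies $K,L$, the condition
$$V_k(K\cap H)\le V_k(L\cap H)\quad\text{for all $k$-dimensional subspaces }H\tag{$S_k$}$$
implies $V_n(K)\le V_n(L)$.

### Previous results

For $k=n-1$, Dann [D1] proved that the answer is affirmative for $n\le2$ and negative for $n\ge3$. She later showed that it is negative for all $2\le k\le n-1$ [D2]. Yaskin [Y1, Y2] had obtained the analogous results in real hyperbolic space. These theorems show that $V_n(K)/V_n(L)$ can exceed $1$, but not by how much.

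In $\mathbb R^n$, domination of hyperplane sections gives a volume inequality up to an absolute constant, by the Klartag–Lehec solution of the slicing problem [KLe]. For an arbitrary even continuous density, used for both sections and volumes, Koldobsky and Zvavitch [KZ1] obtained the constant $\sqrt n$ in $\mathbb R^n$ and $2n$ in $\mathbb C^n$. They recently proved that the order $\sqrt n$ is sharp in $\mathbb R^n$ [KZ2], using a specially constructed density.

Let $\mu$ have density $(1-|z|^2)^{-n}$. If $(S_{n-1})$ holds and $K$ lies within distance $R$ of $0$, the complex inequality of [KZ1] gives
$$\frac{V_n(K)}{V_n(L)}\le\cosh^2R\,\frac{\mu(K)}{\mu(L)}\le 2n\cosh^2R.\tag{1}$$
To my knowledge, it had not been shown that this bound must depend on either $n$ or $R$.

### New results

**Theorem 1.** *Let $n\ge3$ and let $a,b>0$ be arbitrary. There are geodesically convex bodies $K,L$ with*
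$$V_n(K)=a,\qquad V_n(L)=b,$$
*such that $V_k(K\cap H)<V_k(L\cap H)$ for every subspace $H$ of every dimension $2\le k\le n-1$.*

This contains the negative parts of [D1] and [D2], with one pair of bodies for all $k$. It also rules out every inequality of the form $V_n(K)\le f_n(V_n(L))$. The range of $k$ is optimal, since $(S_1)$ means $K\subset L$.

A positive result therefore needs an additional parameter. Let $\beta_{n,k}(R)$ be the supremum of $V_n(K)/V_n(L)$ over convex bodies satisfying $(S_k)$, with $K$ within distance $R$ of $0$.

**Theorem 2.** *For all $2\le k\le n-1$ and $R>0$,*
$$c_n(\cosh R)^{(n-k)/k}\le\beta_{n,k}(R)\le(n\cosh^2R)^{n-k},$$
*where $c_n>0$ depends only on $n$.*

The upper bound is a simple variant of (1); the exponential lower bound is new. For hyperplane sections we determine the order in both parameters at once.

**Theorem 3.** *There are absolute constants $c,n_0,R_0>0$ such that for all $n\ge n_0$ and $R\ge R_0$,*
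$$c\,n\cosh^2R\le\beta_{n,n-1}(R)\le n\cosh^2R .$$

Both lower bounds are obtained with $K$ geodesically convex and $L$ a ball centred at $0$. By (1), Theorem 3 also shows that the order $n$ in the complex inequality of [KZ1] is sharp, even for the rotation invariant measure $\mu$. The proof further shows that no slicing inequality holds in high dimensions.

**Corollary 4.** *For $n\ge n_0$ and $\varepsilon>0$, there is a geodesically convex body of volume at least $1/\varepsilon$ whose central hyperplane sections all have volume at most $\varepsilon$.*

We do not determine the exact order of $\beta_{n,k}(R)$ outside the range of Theorem 3.

**Notation.** $B$ is the closed Euclidean unit ball, $|S|$ is Lebesgue measure in the appropriate dimension, and $\omega_j=\pi^j/j!$ is the volume of $B\subset\mathbb C^j$. We write $\xi\cdot x=\sum\xi_jx_j$. Norms and seminorms are complex.

## 2. Geodesic convexity

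**Lemma 1.** *A geodesically convex body $K$ is convex.*

*Proof.* Geodesics through $0$ are straight, so $\lambda K\subset K$ for $|\lambda|\le1$. Let $p\in\mathbb B\setminus K$. Choose an automorphism of $\mathbb B$ that takes the point of $K$ nearest to $p$ to $0$, and takes $p$ to $(t,0,\dots,0)$ with $t>0$. By the first variation formula, the image of $K$ lies in $\{\operatorname{Re}z_1\le0\}$, so it misses $\{z_1=t\}$.

Automorphisms are projective maps. Hence some affine complex hyperplane $\{\xi\cdot z=1\}$ contains $p$ and misses $K$. Since $\xi\cdot K$ is a disc centred at $0$, we have $|\xi\cdot z|<1$ on $K$. Thus $p\notin\operatorname{conv}K$. ∎

Following [D1], put $\Psi(z)=z/\sqrt{1-|z|^2}$ and $K^*=\Psi(K)\subset\mathbb C^n$. Then $|\Psi(z)|=\sinh\operatorname{dist}(0,z)$, and polar coordinates give
$$V_k(K\cap H)=|K^*\cap H|\qquad(1\le k=\dim H\le n).\tag{2}$$

Call a smooth curve $x:[t_0,t_1]\to\mathbb C^d$ a *test curve* if at each time
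$$x''=x,\qquad x'=\alpha x+w\ \text{ for some }\alpha\in\mathbb C,\ w\in\mathbb C^d\text{ with }|\alpha|^2+|w|^2\le1 .$$
Call a closed circular set *stable* if it contains every test curve whose endpoints it contains.

**If $M\subset\mathbb C^n$ is stable, then $\Psi^{-1}(M)$ is geodesically convex.** To see this, equip $\mathbb C^n\times\mathbb C$ with the Hermitian form $|x|^2-|x_0|^2$. A unit speed geodesic is $z=x/x_0$, where $X=(x,x_0)$ satisfies $X''=X$, and $X,X'$ are orthogonal with squared lengths $-1$ and $1$ (see [G, Chapter 3]). Put $\alpha=x_0'/x_0$. Then $X'-\alpha X=(w,0)$ with $|w|^2=1-|\alpha|^2$, so $x$ is a test curve. Finally, $\Psi(z)=x|x_0|/x_0$ differs from $x$ by a unimodular factor.

Intersections of stable sets are stable. If $\Omega$ is stable, so is $\Omega\times\mathbb C^q$. Sublevel sets of seminorms are stable, because $x''=x$ makes each $x(t)$ a combination of the endpoints with nonnegative coefficients of sum at most $1$. We need two further criteria.

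**Lemma 2.** *Let $G:\mathbb C^d\to[0,\infty)$ be continuous, with $G(\lambda x)=|\lambda|G(x)$ for $\lambda\in\mathbb C$. Suppose that on $\{G>0\}$ it is smooth and satisfies $|\nabla G|^2+G\|D^2G\|\le\Lambda^2$, where $\Lambda>0$. Then $\{G\le\Lambda\}$ is stable.*

*Proof.* Put $F=G^2$. By homogeneity, $DF(x)x=2F$, $D^2F(\alpha x,\alpha x)=2|\alpha|^2F$ and $D^2F(\alpha x,w)=DF(\bar\alpha w)$. Along a test curve, wherever $G>\Lambda$,
$$\begin{aligned}(F\circ x)''&=2F+2|\alpha|^2F+2DF(\bar\alpha w)+D^2F(w,w)\\&\ge2G^2-2|\nabla G|^2-2G\|D^2G\|>0 .\end{aligned}$$
So $F\circ x$ has no interior maximum exceeding $\Lambda^2$. ∎

**Lemma 3.** *Let $\Omega\subset\mathbb C^d$ be stable, let $s\le|\cdot|$ be a seminorm on $\mathbb C^d$, and let $\|\cdot\|$ be any norm on $\mathbb C^q$. Let $\Phi:\mathbb C^d\to\mathbb C^q$ be smooth with $\Phi(e^{i\theta}x)=e^{i\theta}\Phi(x)$, and put*
$$E(x)=\sup_{|\alpha|^2+|w|^2\le1}\big\|D^2\Phi(x)(\alpha x+w,\alpha x+w)+D\Phi(x)x-\Phi(x)\big\|.$$
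*Let $h$ be smooth, positive and nonincreasing on $(-1,\infty)$. Suppose that for all $x\in\Omega$, with $s=s(x)$,*
$$E(x)+(1+s^2)|h''(s)|+sh'(s)\le h(s).\tag{3}$$
*Then $\{(x,y):x\in\Omega,\ \|y-\Phi(x)\|\le h(s(x))\}$ is stable.*

*Proof.* Take a test curve $(x,y)$ with endpoints in this set. Then $x$ is a test curve, so it stays in $\Omega$. Suppose that $f=\|y-\Phi(x)\|-h(s(x))$ has a positive maximum at an interior time $t_*$.

Choose real linear functionals $\varphi\le\|\cdot\|$ and $\psi\le s$ that attain equality at $y(t_*)-\Phi(x(t_*))$ and $x(t_*)$, respectively. Near $t_*$, the smooth function
$$\tilde f=\varphi(y-\Phi(x))-h(\psi(x))$$
is at most $f$, with equality at $t_*$. Hence $\tilde f''(t_*)\le0$.

On the other hand, $|\psi(x')|\le|\alpha|s+|w|\le\sqrt{1+s^2}$. Using $x''=x$, $y''=y$ and (3), we get at $t_*$
$$\tilde f''\ge\|y-\Phi(x)\|-E(x)-(1+s^2)|h''(s)|-sh'(s)\ge f>0,$$
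a contradiction. ∎

## 3. Proof of Theorem 1

In Sections 3 and 4, constants depend only on $n$, and $\sigma_H$ is the uniform probability measure on the unit sphere of $H$. Here we write points as $(x,y)\in\mathbb C^{n-1}\times\mathbb C$ and put $e=(0,1)$.

We first construct a set whose sections are all small, except for two-dimensional sections that nearly contain $e$.

**Lemma 4.** *Let $n\ge3$, $0<\varepsilon<1/2$ and $\gamma>0$. There is a function $G$ on $\mathbb C^{n-1}$, positive and smooth away from $0$, with $G(\lambda x)=|\lambda|G(x)$, such that $M=\{G(x)\le1,\ |y|\le1\}$ satisfies:*

- *$M\subset2B$ and $|M|\ge c\varepsilon$;*
- *$|M\cap H|\le C_0\varepsilon$ if $\dim H\ge3$, or if $\dim H=2$ and $\operatorname{dist}(e,H)\ge\gamma$.*

*Proof.* Let $\dim H\ge3$ and let $E\subset H$ be a uniformly random two-dimensional subspace. The probability that $\operatorname{dist}(e,E)<\gamma$ is at most the corresponding probability for a unit vector in $H$. That probability depends only on $\dim H$ and $\gamma$, and tends to $0$ with $\gamma$. Decreasing $\gamma$, we may assume it is at most $\varepsilon$.

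Put $u(x)=|x_1|^2/|x|^2$ and
$$I_N=\{t\in[\tfrac13,\tfrac23]:\operatorname{dist}(Nt,\mathbb Z)\le\varepsilon\},\qquad\Gamma_N=\{(x,y):x\ne0,\ u(x)\in I_N\}.$$
We claim that for large $N$,
$$\sigma_E(\Gamma_N)\le3\varepsilon\quad\text{whenever }\dim E=2,\ \operatorname{dist}(e,E)\ge\gamma.\tag{4}$$

The projection $P(x,y)=x$, restricted to $E$, has singular values in $[\gamma,1]$. Let $A$ be its inverse. Choose orthonormal coordinates $z=(z_1,z_2)$ on $PE$ in which $x_1=\sqrt\lambda\,z_1$, with $0\le\lambda\le1$. We may assume $\lambda\ge1/3$, since otherwise $E$ misses $\Gamma_N$.

The image of $\sigma_E$ under $v\mapsto Pv/|Pv|$ has density $|\det A|^2|Az|^{-4}$ with respect to the uniform measure on $S^3$. Under the uniform measure, $t=|z_1|^2$ is uniform on $[0,1]$ and independent of the two phases. Under the image measure, $t$ therefore has a density $p_E$ belonging to a uniformly bounded, equicontinuous family that depends only on $\gamma$. Consequently
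$$\sigma_E(\Gamma_N)\le\int_0^1\mathbf 1\{\operatorname{dist}(N\lambda t,\mathbb Z)\le\varepsilon\}\,p_E(t)\,dt\longrightarrow2\varepsilon$$
as $N\to\infty$, uniformly in $E$. This proves (4). Averaging over $E\subset H$ gives $\sigma_H(\Gamma_N)\le4\varepsilon$ whenever $\dim H\ge3$.

Since $|I_N|\to2\varepsilon/3$, for large $N$ there is a smooth $\phi:[0,1]\to[\varepsilon,1]$ that equals $\varepsilon$ outside $I_N$ and equals $1$ on a set of measure at least $\varepsilon/2$. Put $G(x)=|x|/\phi(u(x))$. On the unit sphere of $\mathbb C^{n-1}$, $u$ has density $(n-2)(1-t)^{n-3}$, so $|M|\ge c\varepsilon$. Moreover,
$$M\subset(\Gamma_N\cap2B)\cup\{|x|\le\varepsilon,\ |y|\le1\}.$$
For the subspaces in the statement, the first set has sections of volume at most $C\varepsilon$. Each such subspace contains a unit vector with $y=0$, so the second set has sections of volume at most $C\varepsilon^2$. ∎

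*Proof of Theorem 1.* Fix $0<\varepsilon<1/2$. Put $\delta=C_1\varepsilon^{1/(2n-2)}$, with $C_1$ so large that $\omega_k\delta^{2k}>C_0\varepsilon$ for $2\le k\le n-1$. For $\Lambda\ge2/\delta$, let
$$W_\Lambda=\Big\{|x|\le\delta,\ \ |y|\le\frac{2\delta^2}{|x|+2/\Lambda}\Big\}.$$
These sets increase with $\Lambda$, contain $\delta B$, and are star-shaped with continuous radial functions. Since $n\ge3$,
$$|W_\Lambda|\le4\pi\delta^4\int_{|x|\le\delta}|x|^{-2}dx=C\varepsilon^{n/(n-1)}.$$
In contrast, for every two-dimensional $H$ containing $e$,
$$|W_\Lambda\cap H|=8\pi^2\delta^4\int_0^\delta\frac{r\,dr}{(r+2/\Lambda)^2}\longrightarrow\infty\qquad(\Lambda\to\infty).$$

Fix $\Lambda_1$ for which this exceeds $|2B\cap H|=8\pi^2$. By continuity and compactness, there is $\gamma>0$ such that $|W_{\Lambda_1}\cap H|>8\pi^2$ for all two-dimensional $H$ with $\operatorname{dist}(e,H)<\gamma$. Take $M$ from Lemma 4 for this $\gamma$. For every $\Lambda\ge\Lambda_1$,
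$$|M\cap H|<|W_\Lambda\cap H|\quad(2\le\dim H\le n-1),\qquad\frac{|M|}{|W_\Lambda|}\ge c\,\varepsilon^{-1/(n-1)}.\tag{5}$$

Both statements are preserved by the linear map $(x,y)\mapsto(\Lambda x,\tau y)$, for any $\tau>0$. The images of $M$ and $W_\Lambda$ are
$$K^*=\{G(x)\le\Lambda,\ |y|\le\tau\},\qquad L^*=\Big\{|x|\le\Lambda\delta,\ |y|\le\frac{2\tau\Lambda\delta^2}{|x|+2}\Big\}.$$
By Lemma 2 and homogeneity, we can fix $\Lambda\ge\Lambda_1$ so that $K^*$ is stable for every $\tau$. The set $L^*$ is stable by Lemma 3, with $\Phi=0$ and $h(s)=\mathrm{const}/(s+2)$. Indeed, (3) then reads $2(1+s^2)\le(s+2)(2s+2)$.

Choose $\varepsilon$ so that the ratio in (5) is at least $a/b$. Choose $\tau$ so that $|L^*|=b$. Then decrease $\tau$ in $K^*$ alone until $|K^*|=a$. By (2), the bodies $\Psi^{-1}(K^*)$ and $\Psi^{-1}(L^*)$ have the required properties. ∎

## 4. Proof of Theorem 2

**Upper bound.** As in [KZ1], we use John's theorem, here for complex normed spaces [T]: there is a complex linear image $\mathcal E$ of $B$ with $n^{-1/2}\mathcal E\subset K\subset\mathcal E$. Also $K\subset K^*\subset(\cosh R)K$.

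Apply to $K^*$ and $L^*$ a complex linear map taking $\mathcal E$ to $B$. Let $f,g$ be the squared radial functions of the images, so that $1/n\le f\le\cosh^2R$. Averaging $(S_k)$ over $H$ gives $I:=\int f^k\le\int g^k$, where the integrals are with respect to $\sigma_{\mathbb C^n}$. Therefore
$$\int f^n\le(\cosh R)^{2(n-k)}I,\qquad\int g^n\ge I^{n/k}\ge n^{-(n-k)}I .$$
Since $V_n(K)/V_n(L)=\int f^n/\int g^n$, the upper bound follows.

**Lower bound.** As $\beta_{n,k}\ge1$, we may assume $\rho=\sinh R\ge1$. On $\mathbb C^n$, put $u(x)=|x_1|^2/|x|^2$ and $G(x)=|x|\,|2u(x)-1|$. By Lemma 2, $M=\{G\le\Lambda\}\cap\rho B$ is stable for some constant $\Lambda$. On the sphere of radius $r\le\rho$, it is given by $|2u-1|\le\Lambda/r$.

If $\dim H=k\ge2$, then under $\sigma_H$ the variable $u$ is $\lambda$ times a variable with density $(k-1)(1-t)^{k-2}$, for some $\lambda\in[0,1]$. Its density on $[\frac14,\frac34]$ is thus at most $4(k-1)$. For $H=\mathbb C^n$ it is also at least $c$ there. Integrating in $r$ gives
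$$|M\cap H|\le C\rho^{2k-1},\qquad|M|\ge c\rho^{2n-1}.$$
Take $K^*=M$ and $L^*=C'\rho^{1-1/(2k)}B$. Then $(S_k)$ holds, and the volume ratio is at least $c\rho^{(n-k)/k}$. ∎

## 5. Proof of Theorem 3 and Corollary 4

From now on, **all constants $c,C,C_1,\dots$ are absolute**, and $n$ is sufficiently large.

The set $K^*$ will be a tube around the graph of a map $\Phi$. The base of the graph has dimension about $4\sqrt n$ and consists of a core and many long arms. On each arm, $\Phi$ is holomorphic and has two terms. A quadratic term keeps the arm from concentrating near a hyperplane, which produces the factor $\cosh^2R$. A linear term, different on different arms, spreads the arms out while keeping the volume small, which produces the factor $n$.

### 5.1. The linear terms

The idea of placing a well-spread, multiscale measure in a convex hull of small volume comes from Klartag–Koldobsky [KK] and Klartag–Livshyts [KLi]. We derive the version we need from Kashin's theorem ([K]; see [B, Lecture 4]): for every $q$, the space $\mathbb R^q$ has two orthonormal bases $\theta_1,\dots,\theta_q$ and $\theta_{q+1},\dots,\theta_{2q}$ such that
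$$\sum_{j=1}^{2q}|v\cdot\theta_j|\ge c\sqrt q\,|v|\qquad(v\in\mathbb R^q).$$

**Lemma 5.** *There is an absolute integer $J$ with the following property. For every $q\ge2$ there are a norm $\|\cdot\|$ on $\mathbb C^q$, with unit ball $T$, and a family $(A_a)_{a\in\mathcal A}$ of linear maps $\mathbb C^J\to\mathbb C^q$, such that*
$$|y|\le\|y\|\le\sqrt q\,|y|,\qquad|T|\le(C/q)^{2q},\qquad\|A_ap\|\le C|p|,\qquad\#\mathcal A\le e^{C\log^2q},$$
*and, for all $\ell\in\mathbb C^J$ and $\eta\in\mathbb C^q\setminus\{0\}$,*
$$\frac1{\#\mathcal A}\sum_a\min\Big\{\frac1{|\ell+A_a^{\mathsf T}\eta|^2},\frac{q^3}{|\eta|^2}\Big\}\le\frac{Cq}{|\eta|^2}.\tag{6}$$

*Proof.* Let $T=\{\sum z_j\theta_j:z_j\in\mathbb C,\ \sum|z_j|\le1\}$. The norm inequalities are immediate. Also $T\subset\sqrt2\operatorname{conv}\{\pm\theta_j,\pm i\theta_j\}$. By Carathéodory's theorem, this convex hull is covered by at most $2^{8q}$ simplices spanned by $0$ and $2q$ unit vectors. Each has volume at most $1/(2q)!$, which gives the bound on $|T|$.

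Let $\theta$ be uniform on the list of $4q$ vectors $\pm\theta_j$. By homogeneity we may assume $|\eta|=1$. The variable $X=\sqrt q\,\eta\cdot\theta$ satisfies $\mathbb E|X|^2=1$. Kashin's theorem, applied to $\operatorname{Re}\eta$ or $\operatorname{Im}\eta$, gives $\mathbb E|X|\ge c$. By the Paley–Zygmund and Markov inequalities, there is an absolute $b\in(0,1)$ with
$$\mathbb P(b\le|X|\le1/b)\ge b.$$

Put $\lambda=b^2/4$, and let $N$ be the least integer with $\lambda^{-N}\ge q$. Define $Y=\sum_{i=0}^{N-1}\lambda^i\theta^{(i)}$, where the $\theta^{(i)}$ are independent copies of $\theta$. Then $\|Y\|\le2$. We claim that
$$\mathbb P\big(|\sqrt q\,\eta\cdot Y-z|\le b\lambda^j\big)\le(1-b/2)^j\qquad(z\in\mathbb C,\ 0\le j\le N).\tag{7}$$

Call an index $i<j$ *good* if $b\le\sqrt q\,|\eta\cdot\theta^{(i)}|\le1/b$. Condition on everything except the signs at the good indices. If two choices of these signs first differ at $i$, the resulting values of $\sqrt q\,\eta\cdot Y$ differ by at least
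$$2\lambda^i\Big(b-\frac{\lambda}{(1-\lambda)b}\Big)\ge b\lambda^i>2b\lambda^j .$$
So at most one choice lies in the given disc. The probability in (7) is therefore at most $\mathbb E\,2^{-\#\{\text{good indices}\}}\le(1-b/2)^j$.

Choose $J$ with $(1-b/2)^J\le\lambda^2/2$. Let $A$ be the matrix whose columns are $J$ independent copies of $Y$, and let $\mathcal A$ index its $(4q)^{NJ}$ equally likely outcomes. By (7), $W=\sqrt q\,|\ell+A^{\mathsf T}\eta|$ satisfies $\mathbb P(W\le b\lambda^j)\le2^{-j}\lambda^{2j}$ for $0\le j\le N$. Hence
$$\mathbb E\min\{W^{-2},q^2\}\le b^{-2}+\sum_{j=0}^Nb^{-2}\lambda^{-2j-2}\,\mathbb P(W\le b\lambda^j)\le C.$$
Multiplying by $q$ gives (6). ∎

### 5.2. The base

Put
$$m=\lceil\sqrt n\rceil,\qquad d=1+J+4m,\qquad q=n-d .$$
For large $n$ we have $d\le5\sqrt n$, $6d\le q$ and $n/2\le q\le m^2$. Fix the objects of Lemma 5 for this $q$.

Write $\mathbb C^d=\mathbb C^J\oplus\mathbb C^{4m+1}$. Choose unit vectors $e_a\in\mathbb C^{4m+1}$, $a\in\mathcal A$, with $|\langle e_a,e_{a'}\rangle|\le\frac12$ for $a\ne a'$. A greedy choice works: each vector excludes a fraction $(3/4)^{4m}$ of the sphere, and $\#\mathcal A<(4/3)^{4m}$ for large $n$.

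For each $a$, choose orthonormal coordinates
$$x=(\zeta_a,p_0,p_1^a,\dots,p_4^a)\in\mathbb C\times\mathbb C^J\times(\mathbb C^m)^4,\qquad\zeta_a=\langle x,e_a\rangle.$$
Here $p_0=p_0^a$ is the $\mathbb C^J$-component of $x$, which **does not depend on $a$**. Define
$$s(x)=\max_a|\zeta_a|,\qquad\Gamma_a(t)=\{x:|x-\zeta_ae_a|<t|\zeta_a|\}.$$
On $\Gamma_a(\frac12)$ we have $|\zeta_{a'}|<|\zeta_a|$ for $a'\ne a$. So these cones are disjoint, and $s=|\zeta_a|\ge|x|/2$ on $\Gamma_a(\frac12)$.

Using two fixed smooth functions of $|\zeta_a|^2/|x|^2$, choose cutoffs with values in $[0,1]$ such that:

- $\tilde\chi_a=1$ on $\Gamma_a(\frac15)$ and $\tilde\chi_a=0$ outside $\Gamma_a(\frac14)$;
- $\chi_a=1$ on $\Gamma_a(\frac14)$ and $\chi_a=0$ outside $\Gamma_a(\frac13)$.

Put $\kappa=1/25$ and
$$G_*=\Big(1-\sum_a\tilde\chi_a\Big)|x|,\qquad G_i=\sum_a\chi_a\,(|p_i^a|-\kappa|\zeta_a|)_+\quad(0\le i\le4).$$
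Near any $x\neq0$, at most one term of each sum is nonzero. Where $G_i>0$, both $|p_i^a|$ and $|\zeta_a|$ are at least $c|x|$. So, where it is positive, each of these six functions $G$ is smooth and satisfies $G\le|x|$, $|\nabla G|\le C$ and $\|D^2G\|\le C/|x|$. By Lemma 2, there is an absolute $\Lambda\ge1$ such that
$$\Omega=\{G_*,G_0,\dots,G_4\le\Lambda,\ \ s\le\rho\}$$
is stable for every $\rho>0$. Set $s_1=\Lambda/\kappa$ and $s_0=300s_1$, and assume $\rho\ge2s_0^2$.

If $x\in\Omega$ and $|x|>\Lambda$, then $G_*\le\Lambda$ forces $x\in\Gamma_a(\frac14)$ for some $a$. In particular,
$$|x|\le\Lambda+2s(x)\qquad(x\in\Omega).\tag{8}$$
Moreover, $\Omega\cap\{s\ge s_1\}$ is exactly the disjoint union of the *arms*
$$\{s_1\le|\zeta_a|\le\rho,\ \ |p_i^a|\le\kappa(|\zeta_a|+s_1)\text{ for }0\le i\le4\},\qquad a\in\mathcal A.\tag{9}$$
One inclusion holds because $\chi_a=1$ on $\Gamma_a(\frac14)$. For the other, the set (9) lies in $\Gamma_a(\frac15)$, since $2\sqrt5\,\kappa<\frac15$.

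### 5.3. The tube

Let $\Pi:\mathbb C^m\otimes\mathbb C^m\to\mathbb C^q$ retain $q$ of the $m^2$ coordinates. Let $\psi$ be a fixed smooth function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define
$$\Phi_a(x)=A_ap_0+\frac{\Pi(p_1^a\otimes p_2^a+p_3^a\otimes p_4^a)}{\sqrt q\,\zeta_a},\qquad\Phi(x)=\psi(|x|)\sum_a\chi_a(x)\Phi_a(x).$$
We have $\|A_ap\|\le C|p|$ and $q^{-1/2}\|\Pi(p\otimes p')\|\le|p||p'|$. The product rule gives, for derivatives from the Euclidean norm to $\|\cdot\|$,
$$\|D^j\Phi(x)\|\le C_1(1+|x|)^{1-j}\qquad(j=0,1,2).\tag{10}$$

Near a point of $\Omega$ with $|x|>\Lambda$, $\Phi$ equals some $\Phi_a$, which is holomorphic and homogeneous of degree one. There $D\Phi(x)x=\Phi(x)$ and $D^2\Phi(x)(\alpha x,\cdot)=0$ for all $\alpha\in\mathbb C$. So the quantity $E$ of Lemma 3 is at most $\|D^2\Phi(x)\|$. For $|x|\le\Lambda$, (10) gives $E\le C$. Thus
$$E(x)\le\frac{C_2}{1+s(x)}\qquad(x\in\Omega).$$

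Write $\tau=s+s_0$, put $h_0=2C_2s_0$, and define
$$h(s)=h_0\,\tau^{-d/q}\,(1+\tau^4/\rho^2)^{1/(2q)}.$$
The function $\phi=\tau h'/h$ satisfies $-d/q\le\phi\le0$ and $0\le\tau\phi'\le2/q$. Hence $h$ is nonincreasing, and
$$0\le\tau^2h''/h=\phi^2-\phi+\tau\phi'\le3d/q\le\tfrac12 .$$
For $s\ge0$ we also have $1+s^2\le\tau^2$ and $h\ge h_0/\tau\ge2C_2/(1+s)$. So (3) holds, and
$$M=\{(x,y)\in\mathbb C^d\times\mathbb C^q:\ x\in\Omega,\ \|y-\Phi(x)\|\le h(s(x))\}$$
is stable. It is compact, has $0$ as an interior point, and by (8) and (10) satisfies
$$M\subset C_3\rho B.\tag{11}$$

### 5.4. Volume estimates

The substitution $g=y-\Phi(x)$ preserves volume. Let $M_0=M\cap\{s<s_1\}$, $M_1=M\setminus M_0$, and
$$Z=\omega_J\omega_m^4|T|h_0^{2q}.$$
Note that $\omega_{d-1}\le\omega_J\omega_m^4$ and $\omega_d\le\pi\omega_J\omega_m^4$. By (9),
$$|M_1|=2\pi\,\#\mathcal A\,\kappa^{2d-2}Z\int_{s_1}^\rho\vartheta(s)\nu(s)\,ds,$$
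where
$$\vartheta(s)=\Big(\frac{s+s_1}{s+s_0}\Big)^{2d-2},\qquad\nu(s)=s\Big(\frac1{\tau^2}+\frac{\tau^2}{\rho^2}\Big).$$
On $M_1$, the distribution of $s$ has density proportional to $\vartheta\nu$.

The function $\vartheta$ is increasing, at most $1$, and at least $4^{-d}$ on $[\rho/2,\rho]$. Also
$$c\rho^2\le\int_{\rho/2}^\rho\nu\le\int_{s_1}^\rho\nu\le C\rho^2,\qquad\int_{s_1}^\rho s^{-2}\nu\le C .$$
It follows that $c\,50^{-2d}Z\rho^2\le|M_1|\le C\,\#\mathcal A\,Z\rho^2$. Since $s^{-2}$ decreases and $\vartheta$ increases, Chebyshev's integral inequality gives
$$\frac1{|M_1|}\int_{M_1}s^{-2}=\frac{\int s^{-2}\vartheta\nu}{\int\vartheta\nu}\le\frac{\int s^{-2}\nu}{\int\nu}\le\frac C{\rho^2}.\tag{12}$$

On $M_0$ we have $|x|\le3s_1$ and $h^{2q}\le2h_0^{2q}s_0^{-2d}$. Therefore $|M_0|\le2\pi\,100^{-2d}Z$. Altogether,
$$|M_0|\le C4^{-d}\frac{|M|}{\rho^2},\qquad C^{-d}Z\le\frac{|M|}{\rho^2}\le C^nn^{-2n}.\tag{13}$$
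The last inequality uses $|T|\le(C/q)^{2q}$, $q\ge n/2$ and $n^{2d}\le C^n$.

### 5.5. Section estimates

For $\xi=(\ell,\eta)\in\mathbb C^d\times\mathbb C^q$, $\xi\neq0$, push forward Lebesgue measure on a set $S$ by the map
$$\Theta(x,y)=\ell\cdot x+\eta\cdot y .$$
Let $\mathcal D_S(\xi)$ be the essential supremum of the resulting density on $\mathbb C$.

We use two elementary facts. First, the supremum of the density of a mixture is at most the average of the suprema. Second,
$$\text{if $p$ is uniform in $rB\subset\mathbb C^j$, then $v\cdot p$ has density at most }\frac{j}{\pi r^2|v|^2}.\tag{14}$$

**Lemma 6.** *We have*
$$|\eta|^2\,\mathcal D_M(\xi)\le Cn\frac{|M|}{\rho^2},\qquad|\ell|^2\,\mathcal D_M(\xi)\le C_4^d\frac{|M|}{\rho^2}.$$

*Proof.* For the first inequality, assume $\eta\ne0$. We treat the core and the arms separately.

*The core.* The set $T$ contains the convex hull of its section $T_0=T\cap\{\eta\cdot y=0\}$ and the orthogonal disc of radius $q^{-1/2}$. Hence $|T|\ge|T_0|\,\pi q^{-1}\binom{2q}2^{-1}$. By Brunn's theorem, $T_0$ is the largest of the parallel sections. So for $g$ uniform in $hT$, the density of $\eta\cdot g$ is at most $q^3/(h^2|\eta|^2)$. On $M_0$ we have $h\ge c$. Integrating over $x$ and using (13),
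$$|\eta|^2\mathcal D_{M_0}(\xi)\le Cq^3|M_0|\le C|M|/\rho^2 .$$

*The arms.* Take a uniformly random point of $M_1$. By (9), its arm label $a$ is uniform and independent of $(\zeta,g)$. Conditionally on $(a,\zeta,g)$, the vectors $p_0,\dots,p_4$ are independent and uniform in balls of radius $r\ge\kappa s$, where $s=|\zeta|$. In these variables,
$$\Theta=\mathrm{const}+(\ell_0+A_a^{\mathsf T}\eta)\cdot p_0+\sum_{i=1}^4\ell_i^a\cdot p_i+\frac{p_1\cdot Qp_2+p_3\cdot Qp_4}{\sqrt q\,\zeta}.$$
Here $\ell_0$ does not depend on $a$, and the entries of the $m\times m$ matrix $Q$ are the coordinates of $\eta$ together with zeros.

We bound the conditional density of $\Theta$ in two ways. Applying (14) to $p_0$ gives the bound
$$Cs^{-2}|\ell_0+A_a^{\mathsf T}\eta|^{-2}.\tag{15}$$

For the second bound, choose $j$ so that row $j$ of $Q$ has squared length at least $|\eta|^2/m$. Let $b_1$ and $b_3$ be the coefficients in $\Theta$ of the $j$th coordinates of $p_1$ and $p_3$. They are affine functions of $p_2$ and $p_4$ respectively, so they are independent. By (14), each has density at most $\Delta=Cm^2q/|\eta|^2$. Thus
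$$\mathbb E\,\max(|b_1|,|b_3|)^{-2}\le\int_0^\infty\min\{1,(\pi\Delta/t)^2\}\,dt=2\pi\Delta .$$
Given $p_2$ and $p_4$, (14) applied to $p_1$ or $p_3$ bounds the density of $\Theta$ by $Cms^{-2}\max(|b_1|,|b_3|)^{-2}$. Averaging over $p_2,p_4$ gives the bound
$$Cm^3q\,s^{-2}|\eta|^{-2}\le Cq^3s^{-2}|\eta|^{-2}.\tag{16}$$

By (6), the average over $a$ of the minimum of (15) and (16) is at most $Cq\,s^{-2}|\eta|^{-2}$. Now (12) yields $|\eta|^2\mathcal D_{M_1}(\xi)\le Cq|M_1|/\rho^2$. This proves the first inequality.

*The second inequality.* If $|\ell|\le2C_1|\eta|$, it follows from the first, since $n\le C^d$. Suppose $|\ell|>2C_1|\eta|$. By (10), $\Phi$ is $C_1$-Lipschitz for the Euclidean norms. For fixed $g$, the map
$$x\mapsto\ell\cdot x+\eta\cdot\Phi(x)+\eta\cdot g$$
therefore multiplies distances by at least $|\ell|/2$ on every complex line parallel to $\bar\ell$. It pushes area on such a line to a measure of density at most $4/|\ell|^2$.

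By (8), the part of $M$ where $2^j\le\tau<2^{j+1}$ lies in
$$\{|x|\le2^{j+2},\ \ \|g\|^{2q}\le h_0^{2q}2^{-2dj}(1+2^{4j+4}/\rho^2)\}.$$
Only indices with $1\le2^j\le2\rho$ occur. Integrating over the lines and over $g$, and summing, we obtain
$$|\ell|^2\mathcal D_M(\xi)\le C^dZ\sum_{1\le2^j\le2\rho}\Big(4^{-j}+\frac{4^j}{\rho^2}\Big)\le C^dZ.$$
By (13), this completes the proof. ∎

### 5.6. Conclusion

We may assume $C_4\ge1$. For $0<\delta\le\delta_0:=C_4^{-d/2}$, let
$$K^*=\{(x,\delta y):(x,y)\in M\},\qquad K=\Psi^{-1}(K^*).$$
Lemma 3, applied with $\delta\Phi$ and the norm $\|\cdot\|/\delta$, shows that $K^*$ is stable. So $K$ is a geodesically convex body. Moreover, $|K^*|=\delta^{2q}|M|$, and $K^*\subset C_3\rho B$ by (11).

For $|\xi|=1$, adding the two inequalities of Lemma 6, with weights $1$ and $\delta^2$, gives
$$\frac{\mathcal D_{K^*}(\ell,\eta)}{|K^*|}=\frac{\mathcal D_M(\ell,\delta\eta)}{|M|}\le\frac{C_5n}{\delta^2\rho^2}.$$
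This bounds almost every section parallel to $H=\{X:\xi\cdot X=0\}$. It also bounds the central section. Indeed, $K$ is convex by Lemma 1, so $K^*$ has a continuous positive radial function. Hence, for $0<\lambda<1$, all sufficiently small translates of $\lambda(K^*\cap H)$ lie in $K^*$. Letting $\lambda\to1$, we get
$$|K^*\cap H|\le\frac{C_5n|K^*|}{\delta^2\rho^2}\qquad\text{for every central hyperplane }H.\tag{17}$$

*Proof of Theorem 3.* The upper bound is part of Theorem 2. For the lower bound, take $\delta=\delta_0$ and $\rho=(\sinh R)/C_3$. Then $\rho\ge2s_0^2$ for $R\ge R_0$, with $R_0$ absolute, and $K$ lies within distance $R$ of $0$.

Let $L^*=tB$, where $\omega_{n-1}t^{2n-2}$ equals the right side of (17). Then $L=\Psi^{-1}(L^*)$ is a geodesic ball, $(S_{n-1})$ holds, and
$$|L^*|=\frac\pi n\,t^2\,\omega_{n-1}t^{2n-2}=\pi C_5\Big(\frac t\delta\Big)^2\frac{|K^*|}{\rho^2}.$$
We have $\delta^{-2d}=C_4^{d^2}\le C^n$ and $1/\omega_{n-1}\le n^n$. Together with (13), this gives
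$$\Big(\frac t\delta\Big)^{2n-2}=\frac{C_5n\,\delta^{-2d}}{\omega_{n-1}}\cdot\frac{|M|}{\rho^2}\le C^nn^{-n}.$$
Thus $(t/\delta)^2\le C/n$, and
$$\frac{V_n(K)}{V_n(L)}=\frac{|K^*|}{|L^*|}\ge cn\rho^2\ge c'n\cosh^2R .\qquad∎$$

*Proof of Corollary 4.* Fix $n\ge n_0$. By (13), $|M|/\rho^2$ lies between two positive constants depending only on $n$. By (17), all central hyperplane sections of $K$ have volume at most $C(n)\delta^{2q-2}$, while $V_n(K)\ge c(n)\delta^{2q}\rho^2$. Choose $\delta$ small, and then $\rho$ large. ∎
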